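# A short proof that 3Θ is very ample on the compactified Jacobian

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

By a theorem of Lefschetz, the cube of an ample line bundle on an abelian variety is very ample [14, Section 17]. For the Jacobian of a smooth curve, the proof embeds the variety by products of three translates of the theta function.

Let now $X$ be any complete, integral curve over an algebraically closed field. The place of the Jacobian is taken by the projective scheme $\bar J_0$ of torsion-free, rank 1 sheaves of Euler characteristic $0$, due to D'Souza [7] and to Altman and Kleiman [1], [2]. It carries a Theta line bundle $\mathcal L$, which Soucaris [15] and Esteves (see [8, Section 1]) independently proved to be ample. Esteves then showed [8, Thm. 7] that $\mathcal L^{\otimes n}$ is very ample for
$$n\geq \max(e_X,2)+1,$$
where $e_X$ is the largest number of generators needed by a stalk of a torsion-free, rank 1 sheaf on $X$. His proof constructs auxiliary vector bundles of rank $n-1$, moves them in families, and modifies them at a point to obtain divisors that separate two points or a tangent vector. The later separation theorems of [9] and [10] also rest on auxiliary bundles of higher rank.

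We prove here that **$\mathcal L^{\otimes n}$ is very ample for every $n\geq 3$**, whatever the singularities and the characteristic (Theorem 5). This contains Esteves's theorem. Only invertible sheaves on $X$ are used to produce sections, so the proof also answers [8, Question 9].

The argument treats points and tangent vectors together. Suppose that $|\mathcal L^{\otimes 3}|$ contracts a subscheme $Z$ of length 2. By Cramer's rule, certain translates of the theta function are the values of sections generating a twist of the universal sheaf on $X\times Z$. After multiplying by two more translates, we find that the ratios of these sections, suitably scaled, are functions on $X$ alone. So the family of sheaves over $Z$ is constant, which is absurd.

Several ingredients are borrowed. Multiplying three translates is Lefschetz's idea. The preliminary statements 1–4 are known; we give their sources and prove them in the form needed. For smooth curves, our use of Cramer's rule amounts to the classical expression of the Szegő kernel as a quotient of theta functions [11], [5]. Also for smooth curves, Anderson [3], [4] embedded the Jacobian by products of four evaluation determinants like those of Lemma 2. What this note adds is the proof of Theorem 5.

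*Notation.* Points are closed, and $[F]$ is the point of a moduli space given by a sheaf $F$. Pullbacks of sheaves from $X$ to a product $X\times S$ are left implicit.

## 2 The compactified Jacobian

Throughout, $k$ is the ground field, $g$ is the arithmetic genus of $X$, and $K$ is its function field. The dualizing sheaf $\omega$ is torsion-free of rank 1 [1, (6.5)], and $\chi(\omega)=g-1$.

We use the following two existence results.

* There are a projective scheme $\bar J_0$ and a universal sheaf $\mathcal I$ on $X\times\bar J_0$ [1], [2]. That is, pulling back $\mathcal I$ identifies morphisms $S\to\bar J_0$ with $S$-flat families of torsion-free, rank 1 sheaves on $X$ of Euler characteristic $0$, taken up to tensoring with invertible sheaves on $S$.
* The invertible sheaves of degree $0$ on $X$ are parametrized by a smooth, connected, and hence irreducible, algebraic group $J^0$ [6, Section 9.2].

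Over the regular locus of $X$, the sheaf $\mathcal I$ is flat with invertible fibers, so it is invertible. For a regular point $x\in X$, we write $\mathcal I_x$ for the line bundle $\mathcal I|_{\{x\}\times\bar J_0}$ on $\bar J_0$.

Parts (i) and (ii) below are standard. Part (iii) comes from the proof of [15, Prop. 7].

**Proposition 1.** *Let $F$ be a torsion-free, rank 1 sheaf on $X$.*

*(i) If $\chi(F)\geq g$, then $H^1(X,F)=0$.*

*(ii) If $\chi(F)\geq g+1$, then $F$ is generated by global sections.*

*(iii) If $\chi(F)=0$, then $H^0(X,F\otimes M)=0$ for some $[M]\in J^0$.*

*Proof.* (i) If $H^1(X,F)\neq0$, duality gives a non-zero map $F\to\omega$. It is injective with cokernel of finite length, so $\chi(F)\leq g-1$.

(ii) Otherwise all global sections of $F$ lie in a subsheaf $F'$ of colength 1. But (i) gives $h^0(F')=\chi(F')<\chi(F)=h^0(F)$.

(iii) Twist $F$ by an invertible sheaf of degree $g$. By (i), the result has $h^0=g$. A non-zero section of a torsion-free sheaf is non-zero at some regular point $x$, and twisting by $\mathcal O_X(-x)$ then lowers $h^0$ by one. Do this $g$ times. ∎

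## 3 The Theta divisor and its translates

Let $p\colon X\times\bar J_0\to\bar J_0$ be the projection. For an invertible sheaf $M$ on $X$, put
$$\mathcal L_M:=\big(\det Rp_*(\mathcal I\otimes M)\big)^{-1}.$$
The Theta line bundle is $\mathcal L:=\mathcal L_{\mathcal O_X}$.

Recall from [13] that $\det Rp_*$ is multiplicative in short exact sequences of flat families. If a map of vector bundles $u\colon\mathcal V^0\to\mathcal V^1$ represents $Rp_*(\mathcal I\otimes M)$, then $\mathcal L_M=(\det\mathcal V^0)^{-1}\otimes\det\mathcal V^1$. When $\deg M=0$ the two ranks agree, and $\theta_M:=\det u$ is the canonical section of $\mathcal L_M$. It vanishes at $[I]$ exactly when $H^0(X,I\otimes M)\neq0$. The zero scheme of $\theta_{\mathcal O_X}$ is the Theta divisor $\Theta$.

Let $N$ be an invertible sheaf of degree $g+1$. By Proposition 1(i), $\mathcal V:=p_*(\mathcal I\otimes N)$ is a vector bundle of rank $g+1$ whose formation commutes with base change. For each regular point $x$, choose a basis of the fiber of $N$ at $x$. Evaluation at $x$ is then a map $\mathrm{ev}_x\colon\mathcal V\to\mathcal I_x$.

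**Lemma 2.** *Let $x_0,\dots,x_g$ be distinct regular points, and $M:=N(-x_0-\dots-x_g)$. Then*
$$\mathcal L_M=(\det\mathcal V)^{-1}\otimes\mathcal I_{x_0}\otimes\dots\otimes\mathcal I_{x_g}\qquad\text{and}\qquad\theta_M=\mathrm{ev}_{x_0}\wedge\dots\wedge\mathrm{ev}_{x_g}.$$

*Proof.* The exact sequence $0\to\mathcal I\otimes M\to\mathcal I\otimes N\to\bigoplus_i\mathcal I_{x_i}\to0$ shows that $(\mathrm{ev}_{x_i})_i\colon\mathcal V\to\bigoplus_i\mathcal I_{x_i}$ represents $Rp_*(\mathcal I\otimes M)$. ∎

The second part of the next lemma is the case of [8, Lemma 3] in which the bundles are sums of invertible sheaves.

**Lemma 3.** *(i) For an invertible sheaf $M$ and regular points $x,y$,*
$$\mathcal L_{M(y-x)}\cong\mathcal L_M\otimes\mathcal I_x\otimes\mathcal I_y^{-1}.$$

*(ii) If $M_1,\dots,M_n$ have degree $0$ and $M_1\otimes\dots\otimes M_n\cong\mathcal O_X$, then $\mathcal L_{M_1}\otimes\dots\otimes\mathcal L_{M_n}\cong\mathcal L^{\otimes n}$.*

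*Proof.* The sequence $0\to\mathcal I\otimes M(-x)\to\mathcal I\otimes M\to\mathcal I_x\to0$ gives $\mathcal L_{M(-x)}\cong\mathcal L_M\otimes\mathcal I_x$. Applying this twice yields (i).

Any invertible sheaf $M'$ of degree $0$ comes from a divisor supported at regular points, so it is a product of sheaves $\mathcal O_X(y-x)$. By (i), the class of $\mathcal L_{M\otimes M'}\otimes\mathcal L_M^{-1}$ is therefore independent of $M$. Hence $\mathcal L_M\otimes\mathcal L_{M'}\cong\mathcal L_{M\otimes M'}\otimes\mathcal L$, and (ii) follows by induction. ∎

Let $W_n\subseteq H^0(\bar J_0,\mathcal L^{\otimes n})$ be the span of the products $\theta_{M_1}\cdots\theta_{M_n}$, for all choices of the sheaves and of the isomorphism in Lemma 3(ii).

## 4 Very ampleness

We begin with the argument by which Esteves removes base points [8, Lemma 4 and Thm. 5].

**Lemma 4.** *Let $Z\subseteq\bar J_0$ be a finite subscheme, and let $U\subseteq J^0$ be the set of $[M]$ such that $\theta_M$ has no zero on $Z$. Then $U$ is open, and for each $n\geq2$ there are $[M_1],\dots,[M_n]\in U$ with $M_1\otimes\dots\otimes M_n\cong\mathcal O_X$. In particular, $W_n$ generates $\mathcal L^{\otimes n}$.*

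*Proof.* Each point of $Z$ imposes an open, non-empty condition on $[M]$, by semicontinuity and Proposition 1(iii). As $J^0$ is irreducible, $U$ is open and dense. Choose $[M_j]\in U$ freely for $j\geq3$. The involution $[M]\mapsto[(M\otimes M_3\otimes\dots\otimes M_n)^{-1}]$ of $J^0$ takes $U$ to a dense open set, which meets $U$. This gives $M_1$ and $M_2$. ∎

**Theorem 5.** *For every $n\geq3$, the linear system $W_n$ defines a closed embedding of $\bar J_0$ into projective space. In particular, $\mathcal L^{\otimes n}$ is very ample.*

*Proof.* By Lemma 4, $W_n$ defines a morphism. Since $\bar J_0$ is projective, this morphism is a closed embedding if it separates points and tangent vectors [12, Prop. II.7.3]. Suppose it does not. Then it maps some subscheme $Z=\operatorname{Spec}A$ of length 2 to a reduced point. In other words,
$$(\tau/\sigma)|_Z\in k\subset A\quad\text{for all }\sigma,\tau\in W_n\text{ such that }\sigma\text{ has no zero on }Z.\tag{5.1}$$

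Take $U$ and $M_1,\dots,M_n$ as in Lemma 4, and fix a regular point $z\in X$. Let $Y$ be the set of regular points $x$ such that $[M_2(z-x)]$ and $[M_3(x-z)]$ lie in $U$. It is open in $X$, and it is non-empty because it contains $z$. Choose distinct points $y_0,\dots,y_g\in Y$, and put
$$N:=M_1(y_0+\dots+y_g),\qquad\mathcal F:=(\mathcal I\otimes N)|_{X\times Z}.$$

For each regular point $x$, fix a trivialization of $\mathcal I_x|_Z$. Then $\mathrm{ev}_x$ becomes an $A$-linear form $s\mapsto s(x)$ on $H^0(\mathcal F)$, a free $A$-module of rank $g+1$. By Lemma 2,
$$\theta_{M_1}=\mathrm{ev}_{y_0}\wedge\dots\wedge\mathrm{ev}_{y_g}.\tag{5.2}$$
This section has no zero on $Z$, so the forms $\mathrm{ev}_{y_i}$ are dual to a basis $s_0,\dots,s_g$ of $H^0(\mathcal F)$. The $s_i$ generate $\mathcal F$, by Proposition 1(ii), base change and Nakayama's lemma.

*Step 1: There are units $a_0,\dots,a_g\in A$, and a unit $b_x\in A$ for each $x\in Y\setminus\{y_0,\dots,y_g\}$, such that*
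$$s_i(x)\,a_i\,b_x\in k\qquad\text{for all such }x\text{ and all }i.\tag{5.3}$$

*Proof of Step 1:* Compare $\sigma:=\theta_{M_1}\cdots\theta_{M_n}$ with
$$\tau_{i,x}:=\theta_{M_1(y_i-x)}\cdot\theta_{M_2(z-y_i)}\cdot\theta_{M_3(x-z)}\cdot\prod_{j>3}\theta_{M_j}.$$
The first three factors of $\tau_{i,x}$ are global sections of
$$\mathcal L_{M_1}\otimes\mathcal I_x\otimes\mathcal I_{y_i}^{-1},\qquad\mathcal L_{M_2}\otimes\mathcal I_{y_i}\otimes\mathcal I_z^{-1},\qquad\mathcal L_{M_3}\otimes\mathcal I_z\otimes\mathcal I_x^{-1}.$$
For the first factor we make this identification by Lemma 2, so that the factor is (5.2) with $\mathrm{ev}_x$ in place of $\mathrm{ev}_{y_i}$. For the other two we use Lemma 3(i), fixing one isomorphism for each $i$ and one for each $x$, respectively.

In the product, $\mathcal I_x$, $\mathcal I_{y_i}$ and $\mathcal I_z$ cancel against their duals. Thus $\sigma$ and all the $\tau_{i,x}$ are sections of $\bigotimes_j\mathcal L_{M_j}$, and a single isomorphism with $\mathcal L^{\otimes n}$ carries them into $W_n$.

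Now restrict to $Z$, and trivialize each $\mathcal L_{M_j}|_Z$ by $\theta_{M_j}$. Then $\sigma$ becomes $1$. Since $\mathrm{ev}_x=\sum_l s_l(x)\,\mathrm{ev}_{y_l}$, the first factor of $\tau_{i,x}$ becomes $s_i(x)$; this is Cramer's rule. The second becomes an element $a_i\in A$ independent of $x$, which is a unit because $y_i\in Y$. The third becomes an element $b_x\in A$ independent of $i$, which is a unit because $x\in Y$. So (5.1), applied to $\tau_{i,x}/\sigma$, is (5.3).

*Step 2: The sheaf $\mathcal F$ is the pullback of a sheaf on $X$.*

*Proof of Step 2:* View $\mathcal F$ as a sheaf of $\mathcal O_X\otimes_kA$-modules on $X$. By flatness over $A$, it is an extension of two torsion-free $\mathcal O_X$-modules, so it embeds in its generic stalk. It is generated by the sections $t_i:=a_is_i$. Since $t_0(y_0)=a_0$ is a unit, $t_0$ is a basis of $\mathcal F$ near $y_0$. Division by $t_0$ therefore identifies $\mathcal F$ with the $\mathcal O_X\otimes_kA$-submodule of the constant sheaf $K\otimes_kA$ generated by the elements $f_i:=t_i/t_0$.

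By (5.3), for all but finitely many points $x$,
$$f_i(x)=\frac{s_i(x)\,a_i\,b_x}{s_0(x)\,a_0\,b_x}\in k.$$
Choose a $k$-basis $1,\epsilon$ of $A$, and write $f_i=u_i+v_i\epsilon$ with $u_i,v_i\in K$. Then $v_i$ has infinitely many zeros, so $v_i=0$ and $f_i\in K$. Consequently,
$$\mathcal F\cong F\otimes_kA,\qquad\text{where }F:=\mathcal O_Xf_0+\dots+\mathcal O_Xf_g\subset K.$$
This proves Step 2.

It follows that $\mathcal I|_{X\times Z}$ is the constant family with fiber $F\otimes N^{-1}$. By the universal property of $\bar J_0$, the inclusion $Z\to\bar J_0$ factors through $\operatorname{Spec}k$. This is impossible, since $Z$ has length 2. ∎

*Remark 6.* In the language of [8], the product $\theta_{M_1}\cdots\theta_{M_n}$ is the theta section of the completely decomposable bundle $M_1\oplus\dots\oplus M_n$. Question 9 of [8] asks for which integral curves these sections, with $n=3$, suffice to embed $\bar J_0$. By Theorem 5 they suffice for all of them.

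*Example 7.* If $X$ is smooth of genus 1, then $\bar J_0\cong X$ and $\mathcal L$ has degree 1, so $\mathcal L^{\otimes2}$ is not very ample. Hence 3 is the least bound valid for every integral curve.
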